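# A sharp bound on the suppression of primordial power spectra in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the choice of initial state can lower the bin-averaged primordial power spectrum in loop quantum cosmology. Martín de Blas and Olmedo found numerically that their non-oscillating vacuum gives less averaged power than five adiabatic states. We replace this comparison by an inequality for arbitrary initial data. Let $\sigma$ be the hyperbolic speed at which the data at the bounce change with the wavenumber, and $L$ the conformal time from the bounce until the modes have frozen. Then the averaged power is at least $\sqrt{1+\lambda^2}-\lambda$ times the non-oscillating one, with $\lambda\simeq\langle\sigma\rangle/2L$. The errors are explicit. They are small for modes well inside the horizon at the onset of inflation and for bins much wider than $1/L$. The function of $\lambda$ is optimal. Adiabatic states have $\lambda\ll1$ and cannot suppress these modes on average. The removal of Bogoliubov phases used in recent analytic spectra is the extremal case of the inequality, and it requires initial data that vary on the scale $1/L$.

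## I. Introduction

Inflation traces the anisotropies of the cosmic microwave background (CMB) back to quantum fluctuations, so its predictions depend on the state of those fluctuations. Loop quantum cosmology (LQC) continues the evolution back to a bounce [2], and the hybrid [3] and dressed metric [4] approaches provide equations for the perturbations in that epoch. The equations do not select a state. Since the lack of power at low multipoles has been proposed as a signature of LQC, it matters how much suppression the choice of state can produce.

Martín de Blas and Olmedo [1] introduced the non-oscillating (NO) vacuum, which minimizes the time variation of each mode amplitude before inflation. Its spectrum is suppressed for $k\lesssim10^{-3}$ in Planck units. At larger $k$ they found numerically that it has the lowest binned power among the states they examined, five adiabatic vacua.

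Later work argued that oscillations generally add power [5], characterized non-oscillating behavior in the ultraviolet through asymptotic Hamiltonian diagonalization (AHD) [5,6], and related the NO vacuum to states of low energy [7]. Other proposals suppress power at much larger wavenumbers, set by the curvature at the bounce. One is the state of Ashtekar and Gupt [8]. Another is the NO-AHD state [9], used in the most recent analytic spectra [10,11]. It is fixed near the bounce, evolved into inflation, and then modified by replacing its Bogoliubov coefficients with their moduli. These works study particular states. We know of no result that limits the averaged suppression for general initial data.

The purpose of this work is to provide such a limit. We prove an exact inequality, Eq. (13), between the spectrum of a state and the rate at which its initial data change with $k$. We then deduce the optimal bound (24) relative to the NO vacuum.

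Several ingredients are known. The phase-averaged factor $1+2|\beta|^2$ appears in [1,4], and [1] anticipated, without proof, that the NO vacuum resembles Minkowski data imposed before inflation. Equation (6) is the classical Sturm identity. The harmonic mean (26) extends the spectral-theoretic fact that an inverse squared amplitude is a spectral density [12]. The form of Eq. (13) is modeled on quantum energy inequalities [13].

This paper is organized as follows. Section II sets up the dynamics. Section III derives the exact inequality and the states that saturate it. Section IV applies it to binned spectra and CMB multipoles, and Section V concludes. Two appendices contain the estimates on the background.

## II. Effective dynamics of the perturbations

We use Planck units and place the bounce at conformal time $\eta=0$, with $a=1$. Spectra are evaluated at $\eta=L$. Primes and dots denote derivatives in conformal and proper time. For $k>0$, the normalized Mukhanov–Sasaki modes obey

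$$v''+(k^2+s)v=0,\qquad vv'^*-v^*v'=i,\tag{1}$$

and the spectrum is

$$\mathcal P(k)=\frac{k^3}{2\pi^2}\frac{|v(L)|^2}{z(L)^2},\qquad z=\frac{a\dot\phi}{H}.\tag{2}$$

Until Section IV we assume only that $s(\eta)$ is real and piecewise continuous on $[0,L]$. This covers both approaches, and tensor modes as well. For the hybrid model of [1], the Hamiltonian constraint brings the mass to the form

$$s=a^2\left[\frac{8\pi}{3}K-\frac{16\pi}{3}V+48\pi\frac{KV}{\rho}+m^2+6m^2\frac{H\phi\dot\phi}{\rho}\right],\tag{3}$$

where $K=\dot\phi^2/2$, $V=m^2\phi^2/2$ and $\rho=K+V$.

The NO vacuum minimizes, for each $k$,

$$IO[v]=\int_0^{\eta_f}\big|(|v|^2)'\big|\,d\eta ,\tag{4}$$

where $\eta_f<L$ marks the beginning of inflation. In [1], $\eta_f\approx2172$ and inflation ends at $\eta\approx2930$. We write $\mathcal P^{no}$ for the spectrum of any minimizer.

As a reference we use the solution $u$ with

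$$|u(\eta_f)|^2=\frac1{2k},\qquad u'(\eta_f)=-iku(\eta_f),\tag{5}$$

and with its phase chosen so that $u(L)>0$. Its spectrum $\mathcal P_u$ depends only on the evolution after $\eta_f$.

A state is conveniently described by $w=-v'/v$. The normalization gives $\operatorname{Im}w=1/(2|v|^2)>0$, and the mode equation gives $w'=k^2+s+w^2$. Differentiating in $k$ and using $(v^2)'=-2wv^2$, we obtain

$$(v^2\partial_kw)'=2kv^2 .\tag{6}$$

Finally, let $f,g$ be the real solutions with $f(L)=g'(L)=0$ and $g(L)=-f'(L)=1$. Then $v=v(L)\,[g+w(L)f]$. We define the state-independent quantities

$$N_j=\int_0^Lf^jg^{2-j}d\eta\quad(j=0,1,2),\qquad \nu(k)=\frac{kN_2}{u(L)^2}>0.\tag{7}$$

We will see that $\nu$ is close to $L$.

## III. Initial state and its variation with the wavenumber

The initial data form a curve $k\mapsto w(0)$ in the upper half-plane. In the parametrization of [1], $w(0)=D_k(i-C_k)$. We assume that this curve is locally absolutely continuous and define its hyperbolic speed

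$$\sigma(k)=\frac{|\partial_kw(0)|}{\operatorname{Im}w(0)} .\tag{8}$$

It has dimensions of length. Linear canonical transformations independent of $k$ act as isometries of the half-plane, so they leave $\sigma$ unchanged. We denote the speed of the reference state by $\sigma_u$.

An adiabatic state with frequency $W_k$ has $w(0)=W_k'/(2W_k)+iW_k$. Its speed is therefore fixed by finitely many derivatives of $s$ at the bounce. For $W_k=k$ one has $\sigma=1/k$. For the second order choices $\sqrt{k^2+s}$ and $k+s/2k$ one has $\sigma\le1/k$, provided $s(0)\ge0$ and $s'(0)=0$.

We now relate $\sigma$ to the spectrum. Write $w(L)=A+iB$. Integrating (6) over $[0,L]$ and dividing by $v(L)^2$ gives

$$\partial_k(A+iB)=2k\left[N_0+2N_1(A+iB)+N_2(A+iB)^2\right]+B\zeta ,\tag{9}$$

where $B\zeta=v(0)^2\partial_kw(0)/v(L)^2$. Since $|v|^2=1/(2\operatorname{Im}w)$, we have $|\zeta|=\sigma$. The same equation holds for the reference, with $A_u$, $B_u$ and $|\zeta_u|=\sigma_u$. Introduce

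$$S=\frac{\mathcal P}{\mathcal P_u}=\frac{B_u}{B},\qquad Z=\frac{A-A_u}{B}.\tag{10}$$

When we differentiate these ratios using (9), $N_0$ and $N_1$ cancel. With $\nu=2kN_2B_u$, the result is

$$\begin{aligned}\partial_kZ&=\nu\left(S-\frac{1+Z^2}{S}\right)+\operatorname{Re}\zeta-Z\operatorname{Im}\zeta-S\operatorname{Re}\zeta_u,\\ \partial_k\ln S&=-\frac{2\nu Z}{S}+\operatorname{Im}\zeta_u-\operatorname{Im}\zeta .\end{aligned}\tag{11}$$

If $v=\alpha u+\beta u^*$, then $|\beta|=|uv'-vu'|$. Evaluating this at $L$, the hyperbolic distance $d$ between the two states satisfies

$$\cosh d=1+2|\beta|^2=\frac12\left(S+\frac{1+Z^2}{S}\right).\tag{12}$$

In particular, $e^{-d}\le S\le e^d$ and $|Z|\le\sinh d$.

Our basic result is the following. *For every state and every real Lipschitz function $h$ with compact support in $k>0$,*

$$\boxed{\;\int h^2\nu\left(\frac1S-S\right)dk\;\le\;\int h^2(\sigma+S\sigma_u)\,dk+3\int\frac{(\partial_kh)^2}{\nu}\,dk .\;}\tag{13}$$

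To prove it, set $F=\operatorname{arcsinh}Z$ and $q=\cosh F=\sqrt{1+Z^2}$. By the Cauchy–Schwarz inequality, $|\operatorname{Re}\zeta-Z\operatorname{Im}\zeta|\le q\sigma$. Dividing the first equation in (11) by $q\ge1$ then gives

$$\nu\left(\frac qS-\frac Sq\right)\le\sigma+S\sigma_u-\partial_kF.\tag{14}$$

Next,

$$\left(\frac qS-\frac Sq\right)-\left(\frac1S-S\right)=(q-1)\left(\frac1S+\frac Sq\right)\ge\frac{2(q-1)}{\sqrt q}\ge\frac{F^2}{3}.\tag{15}$$

For the last step, put $y=F/2$, so that $q-1=2\sinh^2y$ and $q\le2\cosh^2y$. Then

$$\frac{2(q-1)}{\sqrt q}\ge2\sqrt2\,\frac{\sinh^2y}{\cosh y}\ge2\sqrt2\,(\cosh y-1)\ge\frac{F^2}{2\sqrt2}.$$

Now insert (15) into (14), multiply by $h^2$, and integrate $\partial_kF$ by parts. The terms containing $F$ satisfy

$$2hF\,\partial_kh-\tfrac13h^2\nu F^2\le 3(\partial_kh)^2/\nu ,$$

which proves (13). No restriction on $|\beta|$ was needed.

The left side of (13) cannot be increased by any constant factor. Given a smooth profile $S(k)=e^{-d(k)}\le1$, consider

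$$v=\cosh(d/2)\,u-\sinh(d/2)\,u^* .$$

This state has $Z=0$ and $S=(|\alpha|-|\beta|)^2$, so it is the state obtained by removing the Bogoliubov phases. Solving (11) for $\zeta$ gives

$$\zeta=\nu(S^{-1}-S)-i\,\partial_k\ln S+S\operatorname{Re}\zeta_u+i\operatorname{Im}\zeta_u .$$

Therefore

$$\left|\sigma-\nu(S^{-1}-S)\right|\le\sigma_u+|\partial_k\ln S| .\tag{16}$$

Thus a mean speed $\nu(S^{-1}-S)$ is both necessary and sufficient for a given suppression, up to terms that do not grow with $\nu$.

Two further consequences of (11) will be useful. Combining it with (12), and using $q\le\cosh d$ and $S\le2\cosh d$, we get

$$\partial_kZ=2\nu(S-\cosh d)+e_1,\qquad|e_1|\le(\sigma+2\sigma_u)\cosh d.\tag{17}$$

For $\Phi=\arctan[Z/(1+S)]$, which obeys $|\Phi|<\pi/2$, direct differentiation gives

$$\partial_k\Phi=\nu(1-S^{-1})+e_2,\qquad|e_2|\le\sigma+\sigma_u .\tag{18}$$

The bound on $e_2$ follows by Cauchy–Schwarz from

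$$[(1+S)^2+Z^2]\,e_2=(1+S)\operatorname{Re}\zeta-Z\operatorname{Im}\zeta-S\left[(1+S)\operatorname{Re}\zeta_u+Z\operatorname{Im}\zeta_u\right].$$

## IV. Binned primordial spectra and temperature anisotropies

To use these relations we must estimate $\nu$ and $\sigma_u$, and compare $u$ with the NO vacuum. On $[0,\eta_f]$ write $s=s_++r$, where $s_+$ is nonnegative, nonincreasing and $C^1$. The choice $s_+=0$ is always allowed. Define

$$M=\int_0^{\eta_f}\eta|s|\,d\eta,\qquad\kappa=\int_0^{\eta_f}|r|\,d\eta,\qquad\Gamma=2Me^{\kappa/k}.\tag{19}$$

If $|s|\le C(1+\eta)^{-2}$, as for a kinetically dominated bounce, then $\Gamma$ grows at most logarithmically with $\eta_f$.

For the inflationary stage, of duration $T=L-\eta_f$, we assume $0\le-s\le c/(L-\eta)^2$. Appendix B verifies this for the mass (3), with $c=4$. Appendix A proves that, for $kT\ge2$,

$$|\nu-L|+\sigma_u\le\frac1k\left(2+\frac72\Gamma+\mathcal I\right),\qquad\mathcal I=2e^{2c/\pi}(1+c+\ln kT).\tag{20}$$

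It also proves that, whenever $k\eta_f\ge10(1+\Gamma)$,

$$\left|\ln\frac{\mathcal P^{no}}{\mathcal P_u}\right|\le\frac{2\Gamma}{k\eta_f}.\tag{21}$$

Take a bin, described by a nonzero window $h$, on which these conditions hold. Let $\epsilon L$ and $\delta$ be the maxima over the bin of the right sides of (20) and (21), and suppose $\epsilon<1$. Define the bin average, the bin width and the parameter $\lambda$ by

$$\langle X\rangle=\frac{\int h^2X\,dk}{\int h^2dk},\qquad\frac1{\Delta^2}=\frac{\int(\partial_kh)^2dk}{\int h^2dk},\qquad\lambda=\frac{\langle\sigma\rangle}{2L}+\frac{3}{2(1-\epsilon)L^2\Delta^2}.\tag{22}$$

Since $\nu\ge(1-\epsilon)L$ and $\nu+\sigma_u\le(1+\epsilon)L$, Eq. (13) implies

$$(1-\epsilon)\langle S^{-1}\rangle-(1+\epsilon)\langle S\rangle\le2\lambda .\tag{23}$$

Using $\langle S^{-1}\rangle\ge1/\langle S\rangle$ and solving the resulting quadratic inequality, we find

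$$\langle S\rangle\ge\frac{1-\epsilon}{\lambda+\sqrt{\lambda^2+1-\epsilon^2}}\ge(1-\epsilon)\left(\sqrt{1+\lambda^2}-\lambda\right).$$

Together with (21), this gives our main bound. *For every initial state,*

$$\boxed{\;\left\langle\frac{\mathcal P}{\mathcal P^{no}}\right\rangle\ge e^{-\delta}(1-\epsilon)\left(\sqrt{1+\lambda^2}-\lambda\right).\;}\tag{24}$$

The function of $\lambda$ is optimal on every such background. Take the state of Eq. (16) with constant $S<1$ on the bin, and let the position and width of the bin grow. Then $\epsilon,\delta\to0$ and $\lambda\to(S^{-1}-S)/2$. This is the same as $S=\sqrt{1+\lambda^2}-\lambda$, so (24) becomes an equality in the limit.

The bound extends to mixed and non-Gaussian states with a homogeneous and isotropic two-point function. By the uncertainty relation, their covariance matrix is $n_k\ge1$ times that of a pure state. Their spectrum is then $n_k$ times that of the pure state, and (24) holds with its speed.

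For slowly varying data we can also compute the averages. Multiply (17) and (18) by $h^2$, integrate by parts, and use (20) together with $\int|h\,\partial_kh|\,dk\le\Delta^{-1}\int h^2dk$. With $d_*$ the maximum of $d$ on the bin, we obtain

$$\left|\langle S\rangle-\langle1+2|\beta|^2\rangle\right|\le\left(\frac{\langle\sigma\rangle}{2L}+\epsilon+\frac1{L\Delta}\right)\cosh d_*,\tag{25}$$

$$\left|\langle S^{-1}\rangle-1\right|\le\frac1{1-\epsilon}\left(\frac{\langle\sigma\rangle}{L}+2\epsilon+\frac\pi{L\Delta}\right).\tag{26}$$

Equation (25) supplies an error bound for the phase averaging of [1,4]. It shows that excitations with slowly varying data increase the binned power. Equation (26) shows that the harmonic mean of $S$ is the same for all slowly varying pure states, however excited they are.

To see the size of these bounds, consider a kinetic hybrid bounce matched to de Sitter inflation, as in [9] but with the exact mass near the bounce. Take $\rho_c=0.41$, $\eta_f=900$ and $T=1800$, close to the times quoted in [10]. Appendix B gives $\Gamma<4.4$ and shows that $\mathcal I$ can be replaced by $1$. For $h=\sin(2\pi k)$ on $1/2\le k\le1$, substitution gives

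$$\epsilon<0.014,\qquad\delta<0.02,\qquad\Delta=1/2\pi .$$

The three adiabatic states of Section III have $\sigma\le2$ on this bin. Every state with that property has $\langle\mathcal P/\mathcal P^{no}\rangle>0.96$. In contrast, halving the average requires $\langle\sigma\rangle>3800$.

More generally, suppose a prescription uses only the geometry in a fixed interval around the bounce. Its speed does not change when inflation is postponed. In the model just described, $\lambda$, $\epsilon$ and $\delta$ then tend to zero, and

$$\liminf_{\eta_f\to\infty}\left\langle\mathcal P/\mathcal P^{no}\right\rangle\ge1 .$$

This applies to adiabatic states of any finite order and to finite truncations of the AHD series, on any bin where their data are defined and regular.

The NO-AHD spectra of [9–11] equal $(|\alpha|-|\beta|)^2$ times the standard spectrum, with coefficients taken relative to the inflationary modes. For de Sitter inflation those modes lie within a distance $2/(kT)^2$ of $u$ (Appendix B). Up to that error, $S^{-1}-S=4|\alpha\beta|$. Equation (23) then shows that *any* pure state with such a spectrum must satisfy

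$$\langle\sigma\rangle\ge4L\,\langle|\alpha\beta|\rangle ,$$

up to the same error and the $\epsilon$ and $\Delta$ terms displayed in (22) and (23). By (16), removing the phases attains this value. Before the phases are removed, the state is fixed near the bounce, and (24) excludes an appreciable averaged suppression.

The oscillations eliminated in this step have been attributed to the non-smooth matching between epochs [9,11]. Our bounds hold equally for smooth masses. Smoothing the matching therefore cannot make a slowly varying state reproduce the suppressed spectrum.

Finally, a temperature multipole has the form $C_\ell=\int\mathcal W_\ell\,\mathcal P\,dk$ with $\mathcal W_\ell\ge0$. For any admissible window with $h^2\le\mathcal W_\ell\mathcal P_u$, the bound on $\langle S\rangle$ gives

$$C_\ell\ge(1-\epsilon)\left(\sqrt{1+\lambda^2}-\lambda\right)\int h^2dk .\tag{27}$$

If $h^2$ captures most of $\mathcal W_\ell\mathcal P_u$, the integral is close to the reference multipole. We expect $1/\Delta$ to be of the order of the comoving distance to last scattering for such a window. On that estimate, (27) is restrictive when this distance is much smaller than $L$, as happens when the bounce scale lies in the observable range.

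## V. Discussion and conclusions

We have turned the numerical comparison of [1] into a bound for arbitrary initial data. For modes well inside the horizon at the onset of inflation, the NO spectrum is a floor for the binned power of all slowly varying states. A state can go below it by a factor $S$ only if its data change with mean speed $L(S^{-1}-S)$, and that speed suffices. The floor is fixed by the evolution after $\eta_f$. It is therefore common, within the errors (21), to all quantization schemes that share that stage.

This separates two kinds of suppression in the literature. That of [1] occurs at $k\eta_f$ of order one, where (24) makes no claim. Suppression at the much larger bounce wavenumber requires initial data that depend on $k$ on the scale $1/L$, which is set by the late evolution. Such states are legitimate, and both [8] and the phase removal of [9] use the inflationary era in their definition. Their suppression, however, cannot be derived from the geometry near the bounce alone.

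Our analysis is linear, neglects backreaction, and assumes the dispersion relation in (1). The constants in (20) and (21) are not optimized, and for the quadratic potential they are much weaker than for the solvable model. We have not determined the shape of the NO spectrum at $k\eta_f\lesssim10(1+\Gamma)$.

## Appendix A: Estimates for the reference solution

**Before inflation.** For a constant $\theta$, let $y=\operatorname{Re}(e^{i\theta}u)$. Put $\omega^2=k^2+s_+$ and consider Sonin's function $E=y^2+y'^2/\omega^2$. It satisfies

$$E'=-\frac{2ryy'}{\omega^2}-\frac{s_+'y'^2}{\omega^4}\ge-\frac{|r|}{k}E,\qquad E(\eta_f)\le\frac1{2k}.$$

Integrating backwards and maximizing over $\theta$ gives $|u|^2\le e^{\kappa/k}/2k$ on $[0,\eta_f]$.

The function $\chi=u'+iku$ obeys $\chi'=ik\chi-su$ and $\chi(\eta_f)=0$. Hence $|\chi(\eta)|\le\int_\eta^{\eta_f}|su|$, and exchanging the order of integration gives

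$$\int_0^{\eta_f}|u\chi|\,d\eta\le\frac{\Gamma}{4k}.\tag{A1}$$

The definition of $\chi$ and the normalization imply

$$(|u|^2)'=2\operatorname{Re}(u^*\chi),\qquad2k|u|^2=1+2\operatorname{Im}(u^*\chi),\qquad2ku^2=i(u^2)'-2iu\chi .\tag{A2}$$

The first identity yields

$$IO[u]\le\frac\Gamma{2k},\qquad|u(0)|^2\le\frac{1+\Gamma}{2k}.\tag{A3}$$

Since $\operatorname{Im}u=f/[2u(L)]$, we have $\nu=2k\int_0^L(|u|^2-\operatorname{Re}u^2)\,d\eta$. Let $\nu_1$ and $\nu_2$ be the contributions of $[0,\eta_f]$ and $[\eta_f,L]$. The last two identities in (A2) give

$$|\nu_1-\eta_f|\le\frac{\Gamma}{2k}+\frac{1+\Gamma}{k}.\tag{A4}$$

Now integrate (6) for $u$ over $[0,\eta_f]$, using $w_u(\eta_f)=ik$ and the third identity in (A2). This gives $u(0)^2\partial_kw_u(0)=iu(0)^2+2i\int_0^{\eta_f}u\chi$. Therefore

$$\sigma_u=2\left|u(0)^2\partial_kw_u(0)\right|\le\frac{1+2\Gamma}{k}.\tag{A5}$$

**During inflation.** Put $x=L-\eta$ and $p=-s$, so that $0\le p\le c/x^2$. Introduce Prüfer variables by $kf=R\sin\vartheta$ and $f_x=R\cos\vartheta$, with $\vartheta(0)=0$. They obey

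$$\vartheta_x=k-\frac pk\sin^2\vartheta,\qquad(\ln R^2)_x=\frac pk\sin2\vartheta .$$

The Wronskian of $u$ and $f$ gives $u(L)^2=R_T^2/2k$, where $R_T$ is the value of $R$ at $x=T$. Integrating $(ff_x)_x=R^2-2k^2f^2+pf^2$, we find

$$\nu_2-T=\int_0^T\left(\frac{R^2}{R_T^2}-1\right)dx+\int_0^T\frac{pf^2}{R_T^2}\,dx-\frac{ff_x|_{x=T}}{R_T^2}.\tag{A6}$$

Let $x_1=\pi/2k$ and $b=2c/\pi$. Because $0\le\vartheta\le kx$, the amplitude $R$ is nondecreasing on $[0,x_1]$. For $x\ge x_1$ we have $|\ln(R^2/R_T^2)|\le bx_1/x$. It follows that, on all of $[0,T]$,

$$R^2\le e^bR_T^2,\qquad\left|\frac{R^2}{R_T^2}-1\right|\le e^b\min\left(1,\frac{x_1}{x}\right).$$

Moreover, $pf^2\le cR^2\min(1,k^{-2}x^{-2})$ and $|ff_x|\le R^2/2k$. Hence

$$|\nu_2-T|\le\frac{e^b}{k}\left[\frac\pi2\left(1+\ln\frac{2kT}{\pi}\right)+2c+\frac12\right]\le\frac{\mathcal I}{k}.$$

Adding (A4) and (A5) proves (20).

**The NO vacuum.** Let $v$ be any normalized solution with $IO[v]\le IO[u]$, and in particular any minimizer. Write

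$$|v|^2=|u|^2(\cosh d+\sinh d\cos\psi),\qquad\psi'=|u|^{-2}.$$

Differentiating in time and integrating the absolute value gives

$$\sinh d\int_0^{\eta_f}|\sin\psi|\,d\eta\le(1+e^d)\,IO[u]\le(1+\sinh d)\frac\Gamma k .$$

The periodic function $G(\psi)=\int_0^\psi(|\sin t|-2/\pi)\,dt$ satisfies $|G|<1/4$. Integration by parts and (A3) then give

$$\left|\int_0^{\eta_f}|\sin\psi|\,d\eta-\frac{2\eta_f}{\pi}\right|=\left|\int_0^{\eta_f}|u|^2\,[G(\psi)]'\,d\eta\right|\le\frac{1+\Gamma}{4k}.$$

Combining the last two estimates,

$$\left(\frac2\pi k\eta_f-\frac14-\frac54\Gamma\right)\sinh d\le\Gamma .$$

If $k\eta_f\ge10(1+\Gamma)$, the bracket exceeds $k\eta_f/2$. Thus $d\le2\Gamma/(k\eta_f)$, and (21) follows from $|\ln S|\le d$.

## Appendix B: Quadratic potential and a solvable background

**Quadratic potential.** The effective equations are $H^2=(8\pi/3)\rho(1-\rho/\rho_c)$ and $\ddot\phi+3H\dot\phi+m^2\phi=0$. Take $\phi$ and $\dot\phi$ positive at the bounce, and let $\eta_f$ be the first zero of $\dot\phi$. Subscripts $B$ and $f$ denote values at the bounce and at $\eta_f$.

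On $[0,\eta_f]$ the momentum $a^2\phi'$ decreases while $a$ grows, so $\phi'$ decreases. We may therefore take $s_+=(4\pi/3)\phi'^2$, the first term of (3), and we have $\eta\phi'\le\phi-\phi_B$. Using $m|\phi\dot\phi|=2\sqrt{KV}$, the remaining terms satisfy $|r|\le\mu^2$, where $\mu=a_f\big(4\sqrt{8\pi V_f/3}+3m/2\big)$. Consequently,

$$\kappa\le\mu^2\eta_f,\qquad M\le\frac{2\pi}{3}(\phi_f-\phi_B)^2+\frac12\mu^2\eta_f^2 .$$

For the later stage, suppose $V_f\le0.04\rho_c$ and choose $L$ so that $\phi\ge1$ on $[\eta_f,L]$. This excludes only the last few e-folds of inflation. Then $H\ge2m\phi$, and the field equation keeps $0\le-\dot\phi\le m/6$. Thus $K\le V/36$ and $m^2\le2V$, and Eq. (3) gives

$$\frac s{a^2}\le\left(\frac{152\pi}{108}-\frac{16\pi}{3}+2\right)V<0,\qquad-\frac s{a^2}\le\frac{16\pi}{3}V+\frac{2mH}{\phi}\le3.1H^2 .$$

Also $-\dot H/H^2\le3K/\rho\le1/12$, so $L-\eta\le12/(11aH)$. The hypothesis of Section IV therefore holds with $c=4$.

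**Solvable background.** Neglect the potential before $\eta_f$, and put $k_B^2=8\pi\rho_c$. Then $a^6=1+3k_B^2t^2$ and $s=k_B^2/(3a^4)$. This mass is positive and decreasing, so $\kappa=0$. From $a\ge(3k_B^2t^2)^{1/6}$ we get $\eta\le\sqrt3\,a^2/(2k_B)$, and hence $s\le\min(k_B^2/3,\,1/4\eta^2)$. It follows that, for $\eta_f\ge\sqrt3/(2k_B)$,

$$\Gamma=2M\le\frac14+\frac12\ln\frac{2k_B\eta_f}{\sqrt3}.$$

This is less than $4.4$ for the values in Section IV.

In the de Sitter stage, $p=2/(x+x_0)^2$, with $x_0=1/(aH)$ evaluated at $L$. The function $Q=f_x^2+(k^2-p)f^2$ increases with $x$ from $Q(0)=1$, so $R_T^2\ge1$. It also satisfies

$$\left[(x+x_0)Q-ff_x\right]_x=2k^2f^2 .$$

Integration gives

$$|\nu_2-T|\le x_0+\frac{2}{k^2T}+\frac1{2k}.$$

The right side is at most $1/k$ when $kx_0\le1/4$ and $kT\ge8$. For such frozen modes, $\mathcal I$ can be replaced by $1$.

At $\eta_f$ the Bunch–Davies modes have $D_k=k/(1+\xi^{-2})$ and $|C_k|=\xi^{-3}$, where $\xi=k(T+x_0)$. Their hyperbolic distance from $w_u=ik$ is at most $\ln(1+\xi^{-2})+\xi^{-3}\le2/(kT)^2$, as used in Section IV.

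## References

[1] D. Martín de Blas and J. Olmedo, JCAP 06 (2016) 029, arXiv:1601.01716.

[2] A. Ashtekar and P. Singh, Class. Quantum Grav. 28 (2011) 213001.

[3] L. Castelló Gomar, M. Martín-Benito and G. A. Mena Marugán, JCAP 06 (2015) 045.

[4] I. Agullo, A. Ashtekar and W. Nelson, Class. Quantum Grav. 30 (2013) 085014.

[5] B. Elizaga Navascués, G. A. Mena Marugán and S. Prado, arXiv:2005.10194.

[6] B. Elizaga Navascués, G. A. Mena Marugán and T. Thiemann, arXiv:1903.05695.

[7] M. Martín-Benito, R. B. Neves and J. Olmedo, arXiv:2104.03035 and arXiv:2104.14850.

[8] A. Ashtekar and B. Gupt, Class. Quantum Grav. 34 (2017) 035004.

[9] B. Elizaga Navascués and G. A. Mena Marugán, arXiv:2104.15002.

[10] A. Guillén, K. Langer, G. A. Mena Marugán, N. Rodenbücher and A. Vicente-Becerril, arXiv:2605.14657.

[11] K. Giesel, A. Guillén, G. A. Mena Marugán and L. Ricci, arXiv:2608.12181.

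[12] R. Carmona, J. Funct. Anal. 51 (1983) 229.

[13] É. É. Flanagan, Phys. Rev. D 56 (1997) 4922.
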